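\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\xt}{\tilde x}
\newcommand{\yt}{\tilde y}
\newcommand{\taut}{\tilde\tau}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

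\begin{document}

\title[Collisions of Ruijsenaars-Schneider particles]{Collisions of Ruijsenaars-Schneider particles and the discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\tau$-functions of the discrete KP hierarchy that are ordinary, trigonometric or elliptic polynomials in the discrete variable, with no assumption on their zeros. Up to trivial factors, they correspond bijectively to the points of symplectic completions of the Ruijsenaars-Schneider phase spaces. The flows of the Ruijsenaars-Schneider hierarchy are complete there, and the zeros follow them through every collision. The rational case solves a problem posed by Iliev.
\end{abstract}

\maketitle

\section{Introduction}

The poles of rational and elliptic solutions of the Kadomtsev-Petviashvili (KP) equation move as Calogero-Moser particles. This was established by Krichever \cite{K1,K2}, following the work of Airault, McKean and Moser \cite{AMM}, and Shiota \cite{Sh} treated all the higher flows in the rational case. The particles move in the complex plane and can collide in finite time. Wilson \cite{W} showed that the rational correspondence survives the collisions once the phase space is completed by pairs of matrices. Ben-Zvi and Nevins \cite{BN1} obtained the trigonometric and elliptic versions of his theorem.

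For difference operators the relevant particles are those of Ruijsenaars and Schneider \cite{RS}, as Krichever and Zabrodin \cite{KZ} found for the first flow. Iliev \cite{I} proved that $\prod_{i=1}^N(n-x_i(t))$ is a $\tau$-function of the discrete KP hierarchy exactly when the $x_i$ obey the rational Ruijsenaars-Schneider hierarchy, provided that $x_i-x_j\notin\{0,1\}$ for $i\ne j$ and $\pd x_i/\pd t_1\neq0$. He left the case of collisions as an open problem. Prokofev and Zabrodin later derived the Hamiltonian equations for the zeros of trigonometric \cite{PZ1} and elliptic \cite{PZ2} $\tau$-functions of the Toda hierarchy, again for zeros in general position.

Here we remove the genericity assumptions, in the rational, trigonometric and elliptic cases at once. We complete the phase space by the solutions of the matrix equation $\si(\ad_X-1)U=vw$, where $\si$ is the Weierstrass function or one of its degenerations. We show that every point of the completion gives an entire $\tau$-function, that these exhaust the $\tau$-functions of the form $C(t)\prod\si(n-x_i(t))$ up to trivial factors, and that the KP flows become complete Hamiltonian flows. The only condition on the step of the difference operator is that it is not a period. In particular, it may be a torsion point.

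Several related results should be mentioned. Matrices satisfying rank one conditions are known to produce rational and trigonometric $\tau$-functions, possibly with multiple zeros \cite{KG}. Haine \cite{H} parametrized in this way the bispectral $\tau$-functions of \cite{HI}. A correspondence between the Toda and Ruijsenaars-Schneider systems based on a Fourier-Mukai transform was announced by Ben-Zvi and Nevins \cite{BN2}. Penciak \cite{P} constructed the completed phase space for this program by means of spectral sheaves, and deferred the correspondence itself to later work; we know of no published proof. Our method is different. The local models of our phase space are chainsaw quiver varieties, whose geometry is known \cite{FR,NT}; see \cite{FMP} for related elliptic spaces. We recover the quiver data from a wave operator by the state space construction of linear systems theory \cite{Wi}.

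Section \ref{se2} collects what we need about the hierarchy. The main theorem, and its consequence for the bispectral problem, are stated in Section \ref{se3}. The proof occupies Section \ref{se4}.

\section{The discrete KP hierarchy and $\si$-polynomials}\label{se2}

Let $\cK$ be the field of meromorphic functions of $n\in\C$. Put $Tf(n)=f(n+1)$, $t=(t_1,t_2,\dots)$ and $\pd_k=\pd/\pd t_k$. To a series $\chi=1+\sum_{j\ge1}\chi_jz^{-j}$ we attach the wave operator $W=1+\sum_{j\ge1}\chi_jT^{-j}$ with symbol $\chi$. The discrete KP hierarchy is
\begin{equation}\label{2.1}
\pd_kW=-(\cL^k)_-W,\qquad \cL=WTW^{-1},
\end{equation}
where $(\ )_-$ retains the negative powers of $T$. A series $\tau\in\cK[[t]]$ with $\tau(n;0)\not\equiv0$ is a \emph{$\tau$-function} if the operator with symbol $\tau(n;t-[z^{-1}])/\tau(n;t)$ solves \eqref{2.1}. Here $[u]=(u,u^2/2,u^3/3,\dots)$.

We use three standard facts \cite{AvM,Di,SS,UT}. We give $t_k$ the weight $k$, and write $S_\mu(t)$ for the Schur polynomials, the power sums being $kt_k$.

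\smallskip
(A) Every $\chi(n,z)\in1+z^{-1}\cK[[z^{-1}]]$ is the symbol at $t=0$ of a unique formal solution of \eqref{2.1}. The $\tau$-functions of this solution are $p(n)\tau_\chi$ with $0\ne p\in\cK$, where for all $\ell$
\begin{equation}\label{2.2}
\tau_\chi\Big(n;-\sum_{i=1}^\ell[z_i^{-1}]\Big)=
\frac{\det\big(z_i^{k-1}\chi(n+k-1,z_i)\big)_{i,k=1}^\ell}{\det\big(z_i^{k-1}\big)_{i,k=1}^\ell}.
\end{equation}
This is the Wronskian form of the Fay identity, with $\pd_1$ replaced by $T$ by means of the first flow. Equivalently, with $\chi_0=1$ and $\chi_j=0$ for $j<0$,
\begin{equation}\label{2.3}
\tau_\chi=\sum_\mu P_\mu(n)S_\mu(-t),\qquad
P_\mu(n)=\det\big(\chi_{k-j+\mu_j}(n+k-1)\big)_{k,j=1}^{\ell(\mu)}.
\end{equation}

(B) A $\tau$-function satisfies the bilinear equations of the KP hierarchy in $t$, the first of which is
\begin{equation}\label{2.4}
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0
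\end{equation}
in Hirota's notation. Writing $\tau_+=\tau(n+1;t)$ and $\taut=\tau(n;t-[z^{-1}])$, the case $k=1$ of \eqref{2.1} reads
\begin{equation}\label{2.5}
\tau_+\,\pd_1\taut-\taut\,\pd_1\tau_+=z(\tau\taut_+-\tau_+\taut).
\end{equation}

(C) Over a field of characteristic zero, the term of lowest weight of a nonzero formal solution of the bilinear KP equations is a multiple of a single $S_\mu(t)$. The restriction of $S_\mu$ to the $t_1$-axis is a nonzero multiple of $t_1^{|\mu|}$.

\smallskip
By \eqref{2.2}, multiplying $\chi$ by a series with constant coefficients multiplies $\tau_\chi$ by the exponential of a linear form in $t$. We shall also change the spectral parameter. Let $\hat z=ze^{\kappa(z)}$ with $\kappa\in z^{-1}\C[[z^{-1}]]$, and let $\hat\chi(n,\hat z)=e^{-n\kappa(z)}\chi(n,z)$. The right-hand sides of \eqref{2.2} for $\chi$ and $\hat\chi$ differ by the factor $\prod_ie^{n\kappa(z_i)}\prod_{i<j}(\hat z_i-\hat z_j)/(z_i-z_j)$. Expressing its logarithm in power sums, we get
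\begin{equation}\label{2.6}
\tau_\chi(n;t)=e^{n\,l(t)+Q(t)}\tau_{\hat\chi}(n;\hat t),\qquad \hat t_k=t_k+\sum_{j>k}b_{kj}t_j,
\end{equation}
where $l$ is linear, $Q$ has degree at most two, and the $b_{kj}$ are constants.

Now fix a discrete subgroup $\Gamma\subset\C$ with $1\notin\Gamma$. Let $\si(u)=u$ if $\Gamma=0$, let $\si(u)=(\omega_0/\pi)\sin(\pi u/\omega_0)$ if $\Gamma=\Z\omega_0$, and let $\si$ be the Weierstrass function if $\Gamma$ has rank two. Put
\[
\zeta=\frac{\si'}{\si},\qquad \Phi(u,\la)=\frac{\si(u+\la)}{\si(u)\si(\la)}=\frac1\la+\phi(u,\la).
\]
The function $\phi$ is regular at $\la=0$. For $\omega\in\Gamma$ we have $\zeta(u+\omega)=\zeta(u)+\eta(\omega)$ and $\Phi(u+\omega,\la)=e^{\eta(\omega)\la}\Phi(u,\la)$. Here $\eta:\C\to\C$ is an $\mathbb R$-linear map, taken to be zero unless $\Gamma$ has rank two.

A \emph{$\si$-polynomial of degree $N$} is a series
\begin{equation}\label{2.7}
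\tau(n;t)=e^{\alpha n}C(t)\prod_{i=1}^N\si(n-x_i(t)),
\end{equation}
where $\alpha\in\C$, $C\in\C[[t]]$, $C(0)\ne0$, and the $x_i(t)$ are the roots of a monic polynomial over $\C[[t]]$. The product is an entire function of the coefficients of this polynomial, so the individual roots need not be power series. A \emph{fixed zero} is a point $a$ with $\tau(a;t)\equiv0$.

Let $\cE$ be the linear span of $1$ and the functions $\zeta^{(k)}(n-a)$, $k\ge0$, $a\in\C$. An entire function in $\cE$ is constant. Let $\Res:\cE\to\C$ be the sum of the residues modulo $\Gamma$. Its kernel $\cE_0$ is a ring. Indeed, in the three cases it consists of the rational functions of the form $\mathrm{const}+O(n^{-2})$, the rational functions of $e^{2\pi in/\omega_0}$ with equal finite values at $0$ and $\infty$, and the elliptic functions. We call a power series with constant term $1$ \emph{balanced} if all coefficients of its logarithm lie in $\cE$.

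\begin{Lemma}\label{le2.1}
Let $\tau$ be a $\tau$-function with entire coefficients and initial symbol $\chi$, such that $\tau(n;0)$ is a $\si$-polynomial. Then $\tau$ is a $\si$-polynomial if and only if $\chi$ is balanced. In that case, if $\Res\log\chi=-\sum h_kz^{-k}$, then
\begin{equation}\label{2.8}
\sum_ix_i(t)=\sum_ix_i(0)-\sum_kkh_kt_k .
\end{equation}
\end{Lemma}

\begin{proof}
If \eqref{2.7} holds, group the roots by their values at $t=0$ and apply Taylor's formula to $\log\si$. This shows that $\tau_\chi=\tau/\tau(n;0)$ is balanced, with $\Res\log\tau_\chi=\sum(x_i(0)-x_i(t))$. Hence $\chi$ is balanced.

Now let $\chi$ be balanced. The ratios $\chi(n+k,z)/\chi(n,z)$ have coefficients in the ring $\cE_0$. Therefore so does \eqref{2.2} after division by $\prod_i\chi(n,z_i)$. Thus $\tau_\chi$ is balanced and $\Res\log\tau_\chi=\sum kh_kt_k$. Apply the Weierstrass preparation theorem to $\tau$ at one representative of each zero of $\tau(n;0)$ modulo $\Gamma$, and let $x_i(t)$ be the resulting roots. The logarithm of $\tau_\chi\prod\si(n-x_i(0))/\si(n-x_i(t))$ has coefficients in $\cE$ without poles, so it does not depend on $n$. This gives \eqref{2.7}, and the two formulas for $\Res\log\tau_\chi$ give \eqref{2.8}.
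\end{proof}

\section{$\si$-polynomial $\tau$-functions and the collisions of their zeros}\label{se3}

Consider quadruples $(X,U,v,w)$, consisting of two $N\times N$ matrices, a column and a row, such that
\begin{equation}\label{3.1}
\si(\ad_X-1)\,U=vw,\qquad\text{where }\ad_X=[X,\cdot\,].
\end{equation}
We require that no two eigenvalues of $X$ differ by a nonzero element of $\Gamma$. We also require \emph{minimality}: among the subspaces invariant under $X$ and $U$, only $\C^N$ contains $v$, and only $0$ lies in $\ker w$.

Write $X_a,U_{ba},v_a,w_a$ for the blocks with respect to the generalized eigenspaces $V_a$ of $X$. The eigenvalues can be moved by periods $\delta_a\in\Gamma$: replace $X_a$ by $X_a+\delta_a$, keep $v$ and $w$, and replace $U_{ba}$ by $g(\ad_X-1)U_{ba}$, where $g(u)=\si(u)/\si(u+\delta_b-\delta_a)$. Let $\cM_N$ be the set of quadruples modulo conjugation and these moves, and let $\cM_0$ be a point. For $m\in\cM_N$, the eigenvalues of $X$ form a divisor $D(m)$ of degree $N$ on $\C/\Gamma$. These are the positions of the particles.

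Let $\cM_N^\circ$ be the \emph{generic part}, where the eigenvalues satisfy $x_i-x_j\notin\Gamma\cup(1+\Gamma)$ for $i\neq j$. There we can take $X=\diag(x_i)$. Then \eqref{3.1} determines $U$, and minimality means that all $v_iw_i\ne0$. Thus $\cM_N^\circ$ is the usual phase space, with coordinates $x_i,y_i$ and symplectic form given by
\begin{equation}\label{3.2}
e^{-y_i}=-v_iw_i\prod_{j\ne i}\frac{\si(x_i-x_j)}{\si(x_i-x_j+1)},\qquad \Omega=\sum_idx_i\wedge dy_i.
\end{equation}
The Lax matrix $\big(v_iw_j\Phi(x_i-x_j-1,\la)\big)$ extends to all quadruples as
\[
L(\la)=\frac{\si(\ad_X-1+\la)}{\si(\la)}\,U=\frac{vw}\la+U_\la ,
\]
with $U_\la$ regular at $\la=0$. The equation $\la\det(I-z^{-1}L(\la))=0$, that is $\la=w(z-U_\la)^{-1}v$, has a unique solution holomorphic and vanishing at $z=\infty$. As in \cite{PZ2}, we define the Hamiltonians by expanding it:
\begin{equation}\label{3.3}
\la(z)=-\sum_{k\ge1}H_kz^{-k}.
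\end{equation}
The moves conjugate $L(\la)$, so the $H_k$ are functions on $\cM_N$. On $\cM_N^\circ$ the \emph{Ruijsenaars-Schneider hierarchy} is
\begin{equation}\label{3.4}
\pd_kx_i=\frac{\pd H_k}{\pd y_i},\qquad \pd_ky_i=-\frac{\pd H_k}{\pd x_i},\qquad k=1,2,\dots.
\end{equation}
Finally, choose a quadruple representing $m$ and put
\begin{equation}\label{3.5}
\begin{split}
\chi_m(n,z)&=1+w\,\phi(n-X,\la(z))\,(z-U_{\la(z)})^{-1}v,\\
\tau_m(n;t)&=\det\si(n-X)\;\tau_{\chi_m}(n;t).
\end{split}
\end{equation}
Numerical values of $t$ are always assumed to have finitely many nonzero entries.

\begin{Theorem}\label{th3.1}
Let $\Gamma\subset\C$ be a discrete subgroup with $1\notin\Gamma$.
\begin{itemize}
\item[(i)] $\cM_N$ is a complex manifold of dimension $2N$ in which $\cM_N^\circ$ is open and dense, and $\Omega$ extends to a holomorphic symplectic form on $\cM_N$. The fibre of $D$ over every effective divisor of degree $N$ is nonempty and has dimension $N$.
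\item[(ii)] A $\si$-polynomial $\tau$ of degree $N$ is a $\tau$-function of the discrete KP hierarchy if and only if
\begin{equation}\label{3.6}
\tau(n;t)=p(n)\,e^{\sum\gamma_kt_k}\,\tau_m(n;t),
\end{equation}
where $m\in\cM_{N'}$ with $N'\le N$, the $\gamma_k$ are constants, and $p$ is a $\si$-polynomial of degree $N-N'$ independent of $t$. The point $m$ is unique. For every $m\in\cM_N$, the series $\tau_m$ is a $\si$-polynomial of degree $N$ without fixed zeros.
\item[(iii)] The $H_k$ are holomorphic and in involution on $\cM_N$, and their flows $m\mapsto m(t)$ exist for all complex times. The function $\tau_m$ is entire in $n,t_1,\dots,t_r$ for every $r$. For every $t$, the divisor of zeros of $\tau_m(\,\cdot\,;t)$ on $\C/\Gamma$ is $D(m(t))$.
\item[(iv)] For every $m\in\cM_N$, the point $m(t_1,t_2,t_3,0,\dots)$ is generic for all $(t_1,t_2,t_3)$ outside a proper analytic subset of $\C^3$.
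\end{itemize}
\end{Theorem}

\begin{Remark}\label{re3.2}
The paper \cite{I} uses $T-1$ in place of $T$. Its times $t'_j$ are related to ours by $\sum t'_j(z-1)^j=\sum t_kz^k+\mathrm{const}$, and its Lax matrix is $I-U$. We shall see that $v_iw_i=\pd_1x_i$, so the momenta agree. Thus Theorem 3.1 of \cite{I} is the case $\Gamma=0$, $p=1$, $m\in\cM_N^\circ$.

Smooth dependence on $t$ is covered as well. By (ii) and (iii), the Taylor series of a smooth $\tau$-function \eqref{2.7} at any point is entire. A smooth function on a segment whose Taylor radii are bounded below is analytic \cite{B}, so $\tau$ equals its Taylor series. Allowing $\alpha$ in \eqref{2.7} to depend on $t$ also gives nothing essentially new: then $e^{-n\kappa(z)}\chi$ is balanced for some $\kappa$, and \eqref{2.6} reduces this case to ours.
\end{Remark}

In the rational case the classification takes the following form.

\begin{Corollary}\label{co3.3}
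A monic polynomial in $n$ of degree $N$, with coefficients in $\C[[t]]$, is a $\tau$-function if and only if it equals
\begin{equation}\label{3.7}
\det\Big(nI-X+\sum_{k\ge1}kt_kU^k\Big),\qquad\text{where }\rank([X,U]-U)\le1,
\end{equation}
for some $N\times N$ matrices $X,U$. It is then the product of a polynomial $p(n)$ and a possibly smaller determinant \eqref{3.7} with $U$ invertible. The latter pair $(X,U)$ is unique up to conjugation.
\end{Corollary}

For invertible $U$ we have $\rank([XU^{-1},I-U]+I)=1$. This pair defines a point of Wilson's adelic Grassmannian \cite{W}, and \eqref{3.7} is the $\tau$-function attached to that point in \cite{HI}; see \cite[Section 4]{I}. The factor $p(n)$ does not affect the wave function. Hence \emph{every} monic polynomial $\tau$-function gives one of the rank one solutions of the difference-differential bispectral problem constructed in \cite{HI}.

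\begin{Example}
For $X=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we get $\tau(n;t_1,0,\dots)=(n+t_1)^2+t_1$. The zeros $-t_1\pm\sqrt{-t_1}$ collide at $t_1=0$. At $t_1=-1/4$ they differ by $1$, and one of them has zero velocity. So each of the three hypotheses of \cite{I} fails somewhere on this trajectory.
\end{Example}

\section{Proof of Theorem \ref{th3.1}}\label{se4}

The plan is the following. We first describe a point of $\cM_N$ as a chain of vector spaces and prove (i). We then read a chain as a linear input-output system, and show that the poles of a wave operator determine such a system. This gives (ii). A growth estimate shows that $\tau_m$ is entire, so that translation of the times acts on $\cM_N$. Finally we identify this action with the Hamiltonian flows. The case $N=0$ of (i), (iii) and (iv) is trivial. Throughout, $R=\C[[s]]$ and $K=\C((s))$.

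\subsection{The phase space}\label{ss1}
Fix a quadruple, and let $\Sigma$ be the spectrum of $X$. For $a\in\Sigma$, let $\omega_a=b-a-1$ if this number lies in $\Gamma$ for some $b\in\Sigma$, and let $\omega_a=0$ otherwise. The points of $\cM_N$ with nearby divisor are the orbits of $G=\prod GL(V_a)$ on the quadruples in which $X=\bigoplus X_a$ and the spectrum of $X_a$ is close to $a$. For these put $X'=\bigoplus(X_a+1+\omega_a)$ and
\[
Y_{ba}=g_a(\ad_X-1)U_{ba},\qquad g_a(u)=\frac{\si(u)}{u-\omega_a}.
\]
Since $g_a(b-a-1)\ne0$ for all $a,b\in\Sigma$, this is an invertible change of variables. It turns \eqref{3.1} into
\begin{equation}\label{4.1}
XY-YX'=vw.
\end{equation}
The matrices $X$ and $X'$ have the same invariant subspaces, and such a subspace is $U$-invariant exactly when it is $Y$-invariant.

The matrix $Y$ is invertible. Indeed, if $w$ vanishes on $\ker Y$, then $\ker Y$ is invariant by \eqref{4.1}, hence zero. Otherwise \eqref{4.1} shows that the image of $Y$ contains $v$ and is invariant, hence is $\C^N$.

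Consider $T^*(GL_N\times\C^N)$ with coordinates $(Y,v;X',\hat w)$ and Liouville form
\[
\Theta=\tr(X'Y^{-1}dY)+\hat w\,dv .
\]
The action $(Y,v)\mapsto(g_1Yg_2^{-1},g_1v)$ has moment maps $X=YX'Y^{-1}+v\hat w$ and $-X'$. With $w=\hat wY$, the first formula is \eqref{4.1}. The locus where $X$ and $X'$ are block diagonal, each with blocks of disjoint spectra, is a symplectic submanifold. This is because the Poisson brackets of the off-diagonal blocks are given by $\ad_X$ and $\ad_{X'}$, which are invertible on these blocks.

Our set of orbits is the reduction of the minimal part of this submanifold by the diagonal action of $G$, at a central value of $X-X'$. The action is free and proper, since $v$ is cyclic for $X,Y$. We obtain a complex manifold of dimension $2N$ with symplectic form $d\Theta$. The moves are holomorphic, so these charts make $\cM_N$ a complex manifold on which $D$ and the $H_k$ are holomorphic. It is Hausdorff, because two points with the same divisor lie in a common chart.

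A \emph{chain} is a family of vector spaces $V_a$, $a\in\C/\Gamma$, of finite total dimension, with nilpotent operators $J_a$ on $V_a$, maps $B_a:V_a\to V_{a+1}$, vectors $v_a\in V_a$ and covectors $w_a\in V_a^*$, such that
\begin{equation}\label{4.2}
J_{a+1}B_a-B_aJ_a=v_{a+1}w_a.
\end{equation}
This is the chainsaw quiver relation \cite{FR}. We regard $V_a$ as an $R$-module, with $s$ acting as $J_a$. A chain is \emph{minimal} if no proper $B$-invariant family of submodules contains all the $v_a$, and no nonzero one is killed by all the $w_a$.

A quadruple gives a chain, with $J_a=X_a-a$ and $B_a=Y_{ba}$ for $b\equiv a+1$. This chain is unchanged by the moves. The remaining blocks $Y_{ba}$ are determined by \eqref{4.1}, and are linear combinations of the matrices $J_b^iv_bw_aJ_a^j$. They therefore play no role in minimality. Thus \emph{$\cM_N$ is the set of isomorphism classes of minimal chains of total dimension $N$}.

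Next we bound the dimension of a fibre of $D$. The type of a finite-dimensional $R$-module $V$ is the sequence $\alpha_k=\dim s^{k-1}V/s^kV$. Put $|\alpha|=\sum\alpha_k$. The homomorphisms between modules of types $\alpha$ and $\beta$ form a space of dimension $\alpha\cdot\beta=\sum\alpha_k\beta_k$. Only finitely many types occur in a fibre, so we may fix the modules.

Let $\alpha,\beta,\gamma$ be the types of $V_a$, $V_{a+1}$ and $V_{a+1}/Rv_{a+1}$. As $Rv_{a+1}$ is cyclic, $e_k=\beta_k-\gamma_k\in\{0,1\}$. The group $\Aut_RV_{a+1}$ has finitely many orbits on $V_{a+1}$ \cite{AH}, and the orbit of $v_{a+1}$ has dimension $\beta\cdot\beta-\gamma\cdot\beta$. For fixed $v_{a+1}$, equation \eqref{4.2} is linear in $(B_a,w_a)$, with cokernel dual to $\Hom_R(V_{a+1}/Rv_{a+1},V_a)$. Its solutions therefore form a space of dimension $|\alpha|+\gamma\cdot\alpha$. So the triples $(w_a,B_a,v_{a+1})$ over this orbit form a set of dimension
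\[
|\alpha|+\alpha\cdot\beta+e\cdot(\beta-\alpha)\le\tfrac12\big(\alpha\cdot\alpha+\beta\cdot\beta+|\alpha|+|\beta|\big),
\]
where we used $e_kd\le d(d+1)/2$ for $d\in\Z$. Summing over $a$ gives $N+\dim\prod\Aut_RV_a$. This group acts freely on minimal chains, so the fibres of $D$ have dimension at most $N$. Hence the nonempty fibres have dimension $N$, and the complement of $\cM_N^\circ$ has dimension less than $2N$. In particular $\cM_N^\circ$ is dense.

To find a chain with prescribed dimensions $d_a$, take $V_a=R/s^{d_a}R$, and for each $a$ make one of two choices.
\begin{itemize}
\item If $d_a\le d_{a+1}$, we may take an injective homomorphism $B_a$, with $v_{a+1}=1$ and $w_a=0$.
\item If $d_a\ge d_{a+1}$, we may take a surjective homomorphism $B_a$, with $v_{a+1}=0$ and $w_a$ the coefficient of $s^{d_a-1}$.
\end{itemize}
A finite orbit $a+\Z$ in $\C/\Gamma$ has at least two elements, so we can arrange that both choices occur on it. Then every nonzero $V_a$ is the image, under a string of maps $B$, of a module generated by its vector $v$. It also embeds, by a string of maps $B$, in a module whose covector $w$ kills no nonzero submodule. So the chain is minimal.

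It remains to extend $\Omega$. On the generic part of a chart take $X=\diag(x_i)$ and $X'=\diag(x_i')$. Then $Y_{ij}=v_iZ_{ij}w_j$, where $Z_{ij}=1/(x_i-x_j')$. Put $F=\log\det Z$. From $dZ_{ij}=-Z_{ij}^2(dx_i-dx_j')$ and $YX'Y^{-1}=X-v\hat w$ we find
\[
\Theta=\sum_i\Big(x_i\,d\log v_i+x_i'\,d\log w_i+x_i\frac{\pd F}{\pd x_i}dx_i+x_i'\frac{\pd F}{\pd x'_i}dx'_i+dx_i\Big).
\]
Now use Cauchy's formula for $\det Z$, the relation $dx_i'=dx_i$, and the identity $d\frac{a\,da-b\,db}{a-b}=-\frac{da\wedge db}{a-b}$. Comparing with \eqref{3.2}, we obtain
\begin{align*}
-d\Theta&=\Omega_0+\sum_{i\ne j}\Big(\frac1{2(x_i-x_j)}+\frac1{2(x_i'-x_j')}-\frac1{x_i-x_j'}\Big)dx_i\wedge dx_j,\\
\Omega&=\Omega_0+\sum_{i\ne j}\big(\zeta(x_i-x_j)-\zeta(x_i-x_j-1)\big)dx_i\wedge dx_j,
\end{align*}
where $\Omega_0=\sum d\log(v_iw_i)\wedge dx_i$. The two summands have the same poles. Thus $\Omega+d\Theta=\sum h(x_i,x_j)\,dx_i\wedge dx_j$, with $h$ holomorphic near $\Sigma\times\Sigma$. This form equals
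\[
\frac1{(2\pi i)^2}\oint\!\!\oint h(u_1,u_2)\,\big(d\log\det(u_1-X)\wedge d\log\det(u_2-X)\big)\,du_1du_2,
\]
with contours around $\Sigma$, so it is holomorphic in the chart. Hence $\Omega$ extends. Moreover $\Omega^N=\Omega_0^N=(-d\Theta)^N$ on the generic part, so $\Omega$ is nondegenerate everywhere. This proves (i).

\subsection{Chains and wave operators}
Fix a coset of $\Z$ in $\C$. We consider sequences $(f_a)$ of elements of $K$, indexed by this coset and vanishing far to the left. Let $\cS$ be the set of those with all $f_a\in R$, and let $\Pi_a$ replace the entries to the left of $a$ by zero. A wave operator acts on sequences by $(Wf)_a=\sum_j\chi_j(a+s)f_{a-j}$, that is, as a lower unitriangular matrix.

Given a chain, an \emph{input} $r\in\cS$ determines \emph{states} $c_a\in V_a$, vanishing far to the left, and an \emph{output} $f$ by
\begin{equation}\label{4.3}
c_{a+1}=B_ac_a+r_a(J_{a+1})v_{a+1},\qquad f_a=w_a(s-J_a)^{-1}c_a+r_a(s).
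\end{equation}
Note that $r_a$ is the regular part of $f_a$. We say that $W$ \emph{realizes} the chain if, for every coset, the set of outputs is $\Lambda=W\cS$.

\begin{Lemma}\label{le4.1}
Let $W$ have a balanced symbol $\chi$, and let $d_a\le\infty$ be the supremum of the orders of the poles at $a$ of the coefficients of $\tau_\chi$.
\begin{itemize}
\item[(a)] If the columns of $W$ are outputs of a chain for every coset, then $W$ realizes this chain.
\item[(b)] If $\sum_{a\in\C/\Gamma}d_a<\infty$, then $W$ realizes a minimal chain.
\item[(c)] A minimal chain realized by $W$ is unique up to isomorphism, and has $\dim V_a=d_a$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) If $f$ is an output, then by \eqref{4.2} so is $sf$, with input $sr_a+w_ac_a$ and states $J_ac_a$. Each coefficient of an output depends on finitely many coefficients of the input. So the outputs form an $R$-module, and this module contains $\Lambda$. Conversely, the first nonzero entry of an output lies in $R$. Subtracting multiples of successive columns of $W$, we see that every output lies in $\Lambda$.

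For the other two parts, put $\Lambda^a=\{f\in\Lambda:\Pi_af\in\Lambda\}$. We claim that
\begin{equation}\label{4.4}
\dim\Lambda/\Lambda^a=d_a.
\end{equation}
Split the indices into those to the left of $a$, marked $-$, and the rest, marked $+$. Then $W^{-1}\Pi_aWg=(0,\,g_++Ag_-)$, where $A=W_{++}^{-1}W_{+-}$. So $\Lambda/\Lambda^a$ is isomorphic to the $R$-module generated by the columns of $A$, with entries taken modulo $R$. For a finite matrix over $K$, the Smith normal form shows that the dimension of this module is the largest order of a pole of a minor, the empty minor included. The same holds for $A$, by taking the supremum over its finite submatrices.

The row $a+k$ of $W$ lists the coefficients of $z^k\chi(n+k,z)$ at $n=a+s$. Multiplication by $W_{++}^{-1}$ turns the rows with $k\ge0$ into $(A\ \ I)$, and does not change the maximal minors of the first $\ell$ of them. So, up to sign, the minors of $A$ are the functions $P_\mu(a+s)$ of \eqref{2.3}. This proves \eqref{4.4}.

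(b) Let $V_a=\Lambda/\Lambda^a$, and let $c_a(f)$ be the class of $f$. Multiplication by $s$ gives a nilpotent operator $J_a$. If $f\in\Lambda^a$, then $f_a\in R$. So the principal part of $f_a$ defines an $R$-linear map $V_a\to K/R$. It has the form $w_a(s-J_a)^{-1}$, where $w_a$ is its residue.

Let $e^a$ be the column $a$ of $W$, put $v_{a+1}=c_{a+1}(e^a)$, and let $r_a$ be the regular part of $f_a$. If $f\in\Lambda^a$, then $f-f_ae^a\in\Lambda^{a+1}$. Hence the linear map $f\mapsto c_{a+1}(f)-r_a(J_{a+1})v_{a+1}$ vanishes on $\Lambda^a$, and can be written as $B_ac_a(f)$. Now \eqref{4.3} holds for all $f\in\Lambda$. Comparing it for $f$ and $sf$ gives \eqref{4.2}.

These data depend only on $\Lambda$, since \eqref{4.3} determines them. As $\chi$ is balanced, the translation $n\mapsto n+\omega$, $\omega\in\Gamma$, multiplies $W$ on the right by an operator with constant coefficients, which preserves $\cS$. So the data are $\Gamma$-periodic and form a chain. By (a), $W$ realizes it.

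Every element of $V_a$ is a state, so the $v_a$ generate the chain. Suppose that $c_a(f)$ lies in an invariant family killed by all the $w_b$. If we replace the input of $f$ by zero from $a$ on, the output becomes $f-\Pi_af$. Thus $f\in\Lambda^a$ and $c_a(f)=0$. So the chain is minimal.

(c) Let $W$ realize a minimal chain. The state maps $c_a:\Lambda\to V_a$ are $R$-linear. Their images form an invariant family containing the $v_a$, so they are onto. If $c_a(f)=0$, then $\Pi_af$ is the output of $\Pi_ar$, so $f\in\Lambda^a$.

Conversely, let $f\in\Lambda^a$. Then $g=f-\Pi_af$ is an output with $c_a(g)=c_a(f)$ and $\Pi_ag=0$. As $a$ varies, the states $c_a(g)$ of all outputs with $\Pi_ag=0$ form an invariant family killed by the $w_a$, so they vanish. Thus $V_a\cong\Lambda/\Lambda^a$, and the chain is the one constructed in (b).
\end{proof}

\begin{Lemma}\label{le4.2}
The series $\chi_m$ is balanced, $\Res\log\chi_m=\la(z)$, and the operator $W_m$ with symbol $\chi_m$ realizes the chain of $m$.
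\end{Lemma}

\begin{proof}
Let $N\ge1$. For a small vector $c$, put $\la=wc$ and $f(n)=1+w\phi(n-X,\la)c$. If $\la\ne0$, then $f=w\Phi(n-X,\la)c$ and $L(\la)c=v+U_\la c$. We derive two identities under this assumption. They extend to $\la=0$ by continuity, since $w\ne0$.

First, we have
\[
\frac{\si(n-X+\la)\,\si(n)}{\si(n-X)\,\si(n+\la)}
=\exp\sum_{k\ge1}\frac{\la^k}{k!}\big(\zeta^{(k-1)}(n-X)-\zeta^{(k-1)}(n)\big)=I+\la E,
\]
where $E$ has entries in $\cE_0[[\la]]$. Therefore
\begin{equation}\label{4.5}
f(n)=\frac{\si(n+\la)}{\si(n)}\,\frac{\la}{\si(\la)}\,(1+wEc).
\end{equation}

Second, let $c_a$, $a\in\Sigma$, be the components of $c$. Put $c_{a+\omega}=e^{\eta(\omega)\la}c_a$ for $\omega\in\Gamma$, and $c_a=0$ for $a\notin\Sigma+\Gamma$. Then $f(a+s)=w_a(s-J_a)^{-1}c_a+r_a(s)$ with $r_a\in R$, for all $a\in\C$. We claim that for $b\in\Sigma$
\begin{equation}\label{4.6}
(v+U_\la c)_b=B_{b-1}c_{b-1}+r_{b-1}(J_b)v_b .
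\end{equation}
The left-hand side is $\sum_{a\in\Sigma}L_{ba}c_a$. Also $f(b-1+s)=\sum_{a\in\Sigma}q_a(s)$, where $q_a(s)=w_a\Phi(b-1+s-X_a,\la)c_a$. If $b-a-1\notin\Gamma$, then $L_{ba}=\Phi(\ad_X-1,\la)(v_bw_a)$, and so $L_{ba}c_a=q_a(J_b)v_b$.

If $b-a-1=\omega\in\Gamma$, write $\Phi(u,\la)=u^{-1}+\Psi(u)$, and let $\epsilon$ be the operator $B\mapsto J_bB-BJ_a$. By the definition of $B_a$ and \eqref{4.2},
\[
L_{ba}=e^{\eta(\omega)\la}\big(1+\Psi(\epsilon)\epsilon\big)B_a=e^{\eta(\omega)\la}\big(B_a+\Psi(\epsilon)(v_bw_a)\big).
\]
The regular part of $q_a$ is $q_a^{\rm reg}(s)=e^{\eta(\omega)\la}w_a\Psi(s-J_a)c_a$. So $L_{ba}c_a=B_{b-1}c_{b-1}+q_a^{\rm reg}(J_b)v_b$. Summing over $a$ gives \eqref{4.6}.

Now take $c=(z-U_{\la(z)})^{-1}v$. Then $\la=\la(z)$, $f=\chi_m$ and $v+U_\la c=zc$. The first two assertions follow from \eqref{4.5}. By \eqref{4.6} and quasi-periodicity, $zc_{a+1}=B_ac_a+r_a(J_{a+1})v_{a+1}$ for all $a\in\C$. Fix $b$, and take the coefficient of $z^{-j}$ at $a=b+j$, for $j\ge0$. Since $c=O(z^{-1})$, this shows that the column $b$ of $W_m$ is an output. Lemma \ref{le4.1}(a) completes the proof.
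\end{proof}

We can now prove (ii). By the two lemmas, the largest order of a pole at $a$ of the coefficients of $\tau_{\chi_m}$ is $\dim V_a$. This is the order of the zero of $\det\si(n-X)$ at $a$. So $\tau_m$ has entire coefficients and no fixed zeros. By Lemma \ref{le2.1} it is a $\si$-polynomial of degree $N$, and its zeros satisfy
\begin{equation}\label{4.7}
\sum_ix_i(t)=\tr X-\sum_kkH_k(m)t_k.
\end{equation}
All the series \eqref{3.6} are $\tau$-functions by (A).

Conversely, let $\tau$ be a $\tau$-function and a $\si$-polynomial of degree $N$. Its initial symbol $\chi$ is balanced, and $d_a$ is at most the order of the zero of $\tau(n;0)$ at $a$. So the initial wave operator $W$ realizes the chain of some $m\in\cM_{N'}$, with $N'\le N$. The operator $W_m^{-1}W=1+\sum g_kT^{-k}$ preserves $\cS$ for every coset, so the $g_k$ are entire.

We show by induction that they are constant. Suppose that $g_1,\dots,g_{k-1}$ are. After multiplying $W$ on the right by an operator with constant coefficients, which keeps $\chi$ balanced, we may assume that they vanish. Then $\log\chi-\log\chi_m=g_kz^{-k}+\cdots$. So $g_k$ is an entire element of $\cE$, hence constant. Thus $\chi/\chi_m$ does not depend on $n$, and \eqref{3.6} holds with $p=\tau(n;0)/\det\si(n-X)$.

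Finally, \eqref{3.6} implies that $W$ realizes the chain of $m$, so $m$ is unique by Lemma \ref{le4.1}(c). The argument also shows that the choice of a quadruple representing $m$ affects $\tau_m$ only by a factor $e^{\alpha n+\gamma_0+\sum\gamma_kt_k}$.

\subsection{Convergence}
The function $\chi_m$ is holomorphic in $z$ in a neighbourhood of $\infty$ that does not depend on $n$. In a smaller neighbourhood, $e^{-\eta(n)\la(z)}\chi_m(n,z)$ is $\Gamma$-periodic in $n$ and bounded by a constant times
\[
M(n)=1+\operatorname{dist}(n,\Sigma+\Gamma)^{-N}.
\]
To remove the growth in the real direction, apply \eqref{2.6} with $\kappa=\eta(1)\la(z)$. Let $n$ range over a fixed disc. Since $\eta(n+k)-\eta(1)(n+k)$ does not depend on $k\in\Z$, we have $|\hat\chi(n+k,\hat z)|\le C_1M(n+k)$ on a fixed large circle $|\hat z|=\rho$, for all $k\in\Z$. Parseval's identity gives
\[
\sum_j|\hat\chi_j(n+k)|^2\rho^{-2j}\le C_1^2M(n+k)^2 .
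\]
Replacing each $\hat\chi_j$ by $\rho^{-j}\hat\chi_j$ multiplies the determinant $\hat P_\mu$ of \eqref{2.3} by $\rho^{-|\mu|}$. So Hadamard's inequality gives
\[
|\hat P_\mu(n)|\le\rho^{|\mu|}\prod_{k=0}^{\ell(\mu)-1}C_1M(n+k).
\]
The functions $f_\mu=\det\si(n-X)\,\hat P_\mu$ are entire, by (ii) and \eqref{2.6}. The averages of $\log M$ over unit discs are uniformly bounded, and $\log|f_\mu|$ is subharmonic. Since $\ell(\mu)\le|\mu|$, it follows that $|f_\mu|\le C_2^{|\mu|+1}$ on any given compact set. By the Cauchy identity,
\[
\sum_\mu q^{2|\mu|}|S_\mu(-\hat t)|^2=\exp\sum_kkq^{2k}|\hat t_k|^2
\]
for every $q>0$. Take $q>C_2$ and use the Cauchy-Schwarz inequality. We see that $\sum f_\mu(n)S_\mu(-\hat t)$ converges locally uniformly in $n,\hat t_1,\dots,\hat t_r$. If $t_k=0$ for $k>r$, the same holds for $\hat t_k$. So $\tau_m$ is entire in $n,t_1,\dots,t_r$.

Now fix $t$, and consider $\tau_m(n;t+t')$ as a power series in $t'$. It is nonzero and satisfies the bilinear equations (B), by analytic continuation. We claim that $\tau_m(n;t)\not\equiv0$. By (C), applied over $\cK$, the term of lowest weight is $f(n)S_\mu(t')$. This term satisfies \eqref{2.5} by homogeneity, and for it the right-hand side vanishes. The coefficient of $z^{-1}$ then gives $\pd_1^2\log S_\mu=0$. Restricting to the first axis we get $|\mu|=0$, as claimed.

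After clearing denominators, \eqref{2.1} is a system of polynomial differential-difference equations for $\tau$. So $\tau_m(n;t+t')$ is again a $\tau$-function, and it has no fixed zeros. It is also a $\si$-polynomial of degree $N$, as we now check.

If $\Gamma$ has rank at most one, then $\tau_m$ is a polynomial in $n$ of degree $N$, or a combination of the functions $e^{\pi ijn/\omega_0}$ with $j=-N,-N+2,\dots,N$. Let $n\to\infty$, or $n/\omega_0\to\pm i\infty$, in \eqref{2.2}. We find that the leading coefficient, or each of the two extreme coefficients, is the exponential of an affine function of the times, and so never vanishes. If $\Gamma$ has rank two, then by \eqref{4.7} the function $\tau_m$ has, at all times, the multipliers of a product $\prod\si(n-x_i)$ with $\sum x_i=\tr X-\sum kH_kt_k$. In each case $\tau_m(n;t)$ is a nonzero multiple of a product of $N$ factors $\si(n-x_i)$, and $\tau_m(n;t+t')/\tau_m(n;t)$ is balanced. So Lemma \ref{le2.1} applies.

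By (ii), there is a unique point $m[t]\in\cM_N$ such that
\begin{equation}\label{4.8}
\tau_m(n;t+t')=e^{\alpha n+\gamma_0+\sum\gamma_kt_k'}\,\tau_{m[t]}(n;t'),
\end{equation}
with constants depending on $t$. Uniqueness gives $m[t+t']=(m[t])[t']$. The divisor of zeros of $\tau_m(\,\cdot\,;t)$ is $D(m[t])$.

\subsection{The Hamiltonian flows}
To prove (iii), it remains to identify $m[t]$ with the Hamiltonian flow. First let $m$ be generic. The coefficient of $z^{-1}$ in $\chi_m$ is $w\zeta(n-X)v=-\pd_1\log\tau_m|_{t=0}$, so $v_iw_i=\pd_1x_i$. Thus for small $t$ the coordinates $x_i$ and $v_iw_i$ of $m[t]$ are the zeros $x_i(t)$ and their velocities $\pd_1x_i(t)$.

The Taylor coefficients of $\tau_m$ depend holomorphically on the quadruple. This follows from \eqref{2.3} for $n$ away from the poles, and then from Cauchy's formula for all $n$. Hence, on $\cM_N^\circ$, the action $m\mapsto m[t]$ is generated by commuting holomorphic vector fields $\xi_k$. By \eqref{4.7} and \eqref{4.8} they preserve all the $H_j$.

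Equations \eqref{3.4} for generic zeros are due to \cite{I,PZ1,PZ2}. We give a short proof in our normalization. It uses the generating function of the discrete time map of \cite{NRK}, and the spectrality idea of \cite{KS}. Let $\xt_i,\yt_i$ be the values of $x_i(t),y_i(t)$ at $t=-[z^{-1}]$, which are formal series in $z^{-1}$. By \eqref{4.7}, $\sum(x_i-\xt_i)=\la(z)$. Evaluate \eqref{2.5} at $t=0$, first for $n=x_i-1$ and then for $n=\xt_i$. With \eqref{3.2} this gives
\begin{align*}
e^{-y_i}&=z\si(1)\prod_j\frac{\si(x_i-\xt_j)}{\si(x_i-\xt_j-1)}\prod_{j\ne i}\frac{\si(x_i-x_j-1)}{\si(x_i-x_j+1)},\\
e^{-\yt_i}&=z\si(1)\prod_j\frac{\si(x_j-\xt_i)}{\si(x_j-\xt_i-1)}.
\end{align*}
Therefore $\sum(\yt_i\,d\xt_i-y_i\,dx_i)$ is the sum of $\log z\,d\la$ and of closed forms $g(u)\,du$, where $u$ is one of $\la$, $x_i-\xt_j$, $x_i-x_j$. In the variables $(x,y,z)$ we get
\[
\sum_id\yt_i\wedge d\xt_i-\sum_idy_i\wedge dx_i=\frac{dz}z\wedge d\la .
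\]
Contract with $z\pd_z$ and then keep $z$ fixed:
\begin{equation}\label{4.9}
\sum_i\big((z\pd_z\yt_i)\,d\xt_i-(z\pd_z\xt_i)\,d\yt_i\big)=d\la .
\end{equation}
The substitution $f\mapsto\tilde f$ is the invertible operator $\exp(-\sum z^{-k}\xi_k/k)$. It fixes $\la$, and $z\pd_z\tilde f=\sum z^{-k}\,\widetilde{\xi_kf}$. Applying its inverse to \eqref{4.9} and using \eqref{3.3}, we obtain
\[
\sum_i\big((\xi_ky_i)\,dx_i-(\xi_kx_i)\,dy_i\big)=-dH_k ,
\]
which is \eqref{3.4}. By (i), the $\xi_k$ extend to commuting Hamiltonian vector fields on $\cM_N$, and the $H_k$ are in involution there.

Now let $m$ be arbitrary, and let $m(t)$ be the local flow of $\xi_1,\dots,\xi_r$, with $t$ in a polydisc. For a multi-index $\nu\ne0$ put
\[
F_\nu(m,n)=\pd_t^\nu\pd_n\log\tau_m(n;t)\big|_{t=0}.
\]
These functions do not depend on the quadruple representing $m$, and they are holomorphic in $(m,n)$ for $n\notin D(m)$. They determine $\chi_m$ up to a factor independent of $n$. So they separate the points of $\cM_N$, by Lemma \ref{le4.1}(c).

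Let $e_k$ be the $k$-th unit multi-index. By \eqref{4.8} we have $\xi_kF_\nu=F_{\nu+e_k}$ on $\cM_N^\circ$, hence on all of $\cM_N$. Comparing Taylor series in $t$ gives
\[
F_\nu(m(t),n)=\pd_t^\nu\pd_n\log\tau_m(n;t)=F_\nu(m[t],n),
\]
and by analytic continuation this holds on the whole polydisc. So $m(t)=m[t]$ there. This applies at every point of $\cM_N$. By the group property, $t\mapsto m[t]$ is therefore a solution of the Hamiltonian equations for all complex $t$. This proves (iii).

\subsection{The set of collision times}
Consider the zero set of $\tau=\tau_m$ in the space of $(n,t_1,t_2,t_3)$. Since $\tau$ has no fixed zeros, (C) shows that this set contains no line parallel to the $t_1$-axis. So near a general point of any component we have $\tau=(t_1-g)^dh$, where $g=g(n,t_2,t_3)$, $h\ne0$ and $d\ge1$. The coefficient of $(t_1-g)^{2d-4}$ in \eqref{2.4} is $12d(d-1)h^2$. Hence $d=1$.

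Where $\tau=\tau_+=0$, the coefficient of $z^{-1}$ in \eqref{2.5} gives $\pd_1\tau\,\pd_1\tau_+=0$. So the zero sets of $\tau$ and $\tau_+$ have no common component.

The times at which $m(t)$ is not generic form an analytic subset of $\C^3$. Suppose that it is all of $\C^3$. On an open set where the zeros are holomorphic, some difference $x_i-x_j$ with $i\ne j$ is then a constant in $\Gamma$ or in $1+\Gamma$. This gives a multiple component or a common one, a contradiction. This proves (iv), and the theorem.\qed

\begin{proof}[Proof of Corollary \ref{co3.3}]
For $\Gamma=0$, equation \eqref{3.1} is $[X,U]-U=vw$, and $U_\la=U$. So $H_k=-wU^{k-1}v=\tr U^k$. In Section \ref{ss1} we have $Y=U$, $X'=X+I$ and $\Omega=-d\Theta$. Thus $\cM_N$ is the minimal part of the reduction of $T^*(GL_N\times\C^N)$ by $GL_N$, and $H_k$ comes from a function on the base. Its flow fixes $U$ and translates $X$ by $-kt_kU^k$, the sign being given by \eqref{4.7}. Since $\chi_m\to1$ as $n\to\infty$, the polynomial $\tau_m$ is monic. By (iii) it equals \eqref{3.7}.

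If a solution of \eqref{3.1} is not minimal, it has a nonzero invariant subspace or quotient on which $[X,U]=U$. There $U$ raises the eigenvalues of $X$ by one. So $U$ is nilpotent there, and the corresponding factor of \eqref{3.7} does not depend on $t$. Two consequences follow. A solution is minimal exactly when $U$ is invertible. And, by induction on $N$, every determinant \eqref{3.7} has the form $p(n)\tau_m$.

Conversely, by (ii) a monic $\tau$-function equals $p(n)\tau_m$, with $p$ monic and $m$ unique. The factor $p$ can be included in \eqref{3.7} by adding a diagonal block with $U=0$.
\end{proof}

\begin{Remark}
We have treated the scalar hierarchy \eqref{2.1} only. The negative Toda flows of \cite{PZ1,PZ2} and the spin systems of \cite{KZ} are not covered by Theorem \ref{th3.1}. We also do not know whether, for $\Gamma=0$, the first flow alone suffices in (iv).
\end{Remark}

\begin{thebibliography}{99}

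\bibitem{AH} P.~Achar and A.~Henderson, {\em Orbit closures in the enhanced nilpotent cone}, Adv. Math. {\bf 219} (2008), 27--62.

\bibitem{AvM} M.~Adler and P.~van Moerbeke, {\em Vertex operator solutions to the discrete KP-hierarchy}, Comm. Math. Phys. {\bf 203} (1999), 185--210.

\bibitem{AMM} H.~Airault, H.~P.~McKean and J.~Moser, {\em Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. {\bf 30} (1977), 95--148.

\bibitem{BN1} D.~Ben-Zvi and T.~Nevins, {\em $\mathcal D$-bundles and integrable hierarchies}, J. Eur. Math. Soc. {\bf 13} (2011), 1505--1567; see also {\em From solitons to many-body systems}, arXiv:math/0310490.

\bibitem{BN2} D.~Ben-Zvi and T.~Nevins, {\em Toda lattice hierarchy and noncommutative geometry}, announcement, \texttt{web.ma.utexas.edu/users/benzvi/math/toda.html}.

\bibitem{B} R.~P.~Boas, {\em A theorem on analytic functions of a real variable}, Bull. Amer. Math. Soc. {\bf 41} (1935), 233--236.

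\bibitem{Di} L.~A.~Dickey, {\em Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.

\bibitem{FMP} M.~Finkelberg, M.~Matviichuk and A.~Polishchuk, {\em Elliptic zastava}, arXiv:2011.11220.

\bibitem{FR} M.~Finkelberg and L.~Rybnikov, {\em Quantization of Drinfeld zastava in type A}, J. Eur. Math. Soc. {\bf 16} (2014), 235--271.

\bibitem{H} L.~Haine, {\em KP trigonometric solitons and an adelic flag manifold}, SIGMA {\bf 3} (2007), 015.

\bibitem{HI} L.~Haine and P.~Iliev, {\em Commutative rings of difference operators and an adelic flag manifold}, Internat. Math. Res. Notices {\bf 2000}, no. 6, 281--323.

\bibitem{I} P.~Iliev, {\em Rational Ruijsenaars-Schneider hierarchy and bispectral difference operators}, Physica D {\bf 229} (2007), 184--190; arXiv:math-ph/0609011.

\bibitem{KG} A.~Kasman and M.~Gekhtman, {\em Solitons and almost-intertwining matrices}, J. Math. Phys. {\bf 42} (2001), 3540--3551.

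\bibitem{K1} I.~M.~Krichever, {\em Rational solutions of the Kadomtsev-Petviashvili equation and integrable systems of $N$ particles on a line}, Funct. Anal. Appl. {\bf 12} (1978), 59--61.

\bibitem{K2} I.~M.~Krichever, {\em Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf 14} (1980), 282--290.

\bibitem{KZ} I.~M.~Krichever and A.~Zabrodin, {\em Spin generalization of the Ruijsenaars-Schneider model, the nonabelian two-dimensionalized Toda lattice, and representations of the Sklyanin algebra}, Russian Math. Surveys {\bf 50} (1995), 1101--1150.

\bibitem{KS} V.~B.~Kuznetsov and E.~K.~Sklyanin, {\em On B\"acklund transformations for many-body systems}, J. Phys. A {\bf 31} (1998), 2241--2251.

\bibitem{NT} H.~Nakajima and Y.~Takayama, {\em Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type A}, Selecta Math. {\bf 23} (2017), 2553--2633.

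\bibitem{NRK} F.~W.~Nijhoff, O.~Ragnisco and V.~B.~Kuznetsov, {\em Integrable time-discretisation of the Ruijsenaars-Schneider model}, Comm. Math. Phys. {\bf 176} (1996), 681--700.

\bibitem{P} M.~Penciak, {\em Spectral description of the spin Ruijsenaars-Schneider system}, arXiv:1909.08107.

\bibitem{PZ1} V.~Prokofev and A.~Zabrodin, {\em Toda lattice hierarchy and trigonometric Ruijsenaars-Schneider hierarchy}, J. Phys. A {\bf 52} (2019), 495202; arXiv:1907.06621.

\bibitem{PZ2} V.~Prokofev and A.~Zabrodin, {\em Elliptic solutions of the Toda lattice hierarchy and the elliptic Ruijsenaars-Schneider model}, Teoret. Mat. Fiz. {\bf 208} (2021), 282--309; arXiv:2103.00214.

\bibitem{RS} S.~N.~M.~Ruijsenaars and H.~Schneider, {\em A new class of integrable systems and its relation to solitons}, Ann. Physics {\bf 170} (1986), 370--405.

\bibitem{SS} M.~Sato and Y.~Sato, {\em Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds}, Lect. Notes Num. Appl. Anal. {\bf 5} (1982), 259--271.

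\bibitem{Sh} T.~Shiota, {\em Calogero-Moser hierarchy and KP hierarchy}, J. Math. Phys. {\bf 35} (1994), 5844--5849.

\bibitem{UT} K.~Ueno and K.~Takasaki, {\em Toda lattice hierarchy}, Adv. Stud. Pure Math. {\bf 4} (1984), 1--95.

\bibitem{Wi} J.~C.~Willems, {\em Paradigms and puzzles in the theory of dynamical systems}, IEEE Trans. Automat. Control {\bf 36} (1991), 259--294.

\bibitem{W} G.~Wilson, {\em Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. {\bf 133} (1998), 1--41.

\end{thebibliography}
\end{document}
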